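\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,float}
\usepackage[colorlinks=true,hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{corollary}{Corollary}
\newtheorem*{primelemma}{Primality Lemma}
\newtheorem*{dlemma}{Degree Lemma}
\newtheorem*{clemma}{Covering Lemma}
\newtheorem*{plemma}{Presentation Lemma}
\newtheorem*{rlemma}{Recognition Lemma}
\newtheorem*{ilemma}{Idempotence Lemma}
\newtheorem*{glemma}{Geometrisation Lemma}
\theoremstyle{definition}
\newtheorem*{fact*}{Fact}
\newtheorem*{examples}{Examples}
\newtheorem*{remarks}{Remarks}
\newtheorem*{problem*}{Problem}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
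\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ustd}{std}
\DeclareMathOperator{\rstd}{\overline{std}}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}

\begin{document}
\title[Beyond minimal $\Sym(n)$- and $\Alt(n)$-modules]{$\Sym(n)$- and $\Alt(n)$-modules with an additive dimension: beyond the minimal case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symmetric groups, additive dimension, first-order representation theory}
\subjclass[2020]{Primary 20C30; Secondary 03C60, 20C10, 20F11}

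\begin{abstract}
We classify the irreducible modules with an additive dimension for $\Sym(n)$, $\Alt(n)$, and indeed any finite group, in every dimension and characteristic. We then drop irreducibility: for $n\ge17$ we describe all dim-connected $\Sym(n)$- and $\Alt(n)$-modules of dimension at most $n(n-5)/2$, and the description fails one dimension higher. This solves the problems of Corredor, Deloro and Wiscons on second smallest modules and, for all $n\ge5$, on minimal ones.
\end{abstract}

\maketitle

\begin{center}
\S~\ref{S:introduction}. Introduction \quad --- \quad \S~\ref{S:context}. The context \quad --- \quad \S~\ref{S:proof}. The proof
\end{center}

\section{Introduction}\label{S:introduction}

Finite groups often act on abelian groups which have a dimension but no scalars, such as algebraic tori or groups of finite Morley rank. Corredor, Deloro and Wiscons \cite{CDW23} introduced \emph{modules with an additive dimension} to treat these actions together with the linear ones. Extending work of Dickson \cite{Dic08} and Wagner \cite{Wag76,Wag77}, they proved that a faithful, dc-irreducible $\Sym(n)$- or $\Alt(n)$-module of dimension $d<n$ is standard, provided $n\ge7$ (or $n\ge10$ for $\Alt(n)$ in characteristic~$2$). In \cite[\S~1.2]{CDW23} they asked for the minimal modules when $n$ is small, and for a proof that $d<n$ can be relaxed to $d<n(n-5)/2$ when $n$ is large. They regarded a classification in higher dimensions as a more distant goal.

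Two other papers are close to our subject. Chin, Deloro, Wiscons and Yu \cite{CDWY26} found the least dimension of a faithful $\Alt(n)$-module for small $n$, identified the minimal modules in three cases, and listed four remaining tasks. Borovik \cite{Bor24} considered a finite group acting on a connected elementary abelian $p$-group of finite Morley rank, with no proper, non-trivial, connected definable submodule. He showed that the enveloping algebra is simple, that the underlying abstract module is isotypic, and that the rank obeys the classical lower bound. He also asked for weaker axioms under which this bound holds.

Here we remove the hypotheses of \cite[Theorem]{CDW23} in two steps. Theorem~A keeps irreducibility and has no restriction on the group, the dimension or the characteristic. Theorem~B needs no irreducibility, connectedness or characteristic, and holds up to the optimal bound on the dimension.

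\subsection{The results}\label{s:results}

The vocabulary of \cite{CDW23} is recalled in \S~\ref{s:modules}. In particular `characteristic $0$' means divisible, so torsion is allowed. Throughout, $q$ is a prime or $0$, and $\bF_0=\bQ$.

\begin{notation}[modules of type $M$]
Let $G$ be a finite group and $M$ a simple $\bF_q[G]$-module.
\begin{enumerate}
\item Let $R_M\subseteq E_M$ be the images of $\bZ[G]$ and $\bF_q[G]$ in $\End(M)$. Then $E_M\simeq\Mat_r(D)$ for a division ring $D$; put $r(M):=r$.
\item Fix a primitive idempotent $\eta\in E_M$ and let
\[\Lambda_M:=R_M\eta,\qquad \cO_M:=\bZ\eta+(R_M\cap\eta E_M\eta).\]
If $q>0$, then $\Lambda_M\simeq M$ and $\cO_M$ is the finite field $\End_G(M)$. If $q=0$, then $\Lambda_M$ is a $G$-lattice in $E_M\eta\simeq M$ and $\cO_M$ is an order in $D$.
\item For a left $\cO_M$-module $L$, let $M(L):=\Lambda_M\otimes_{\cO_M}L$, with $G$ acting on the first factor.
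\end{enumerate}
\end{notation}

For a partition $\lambda$ of $n$, we write $S^\lambda_\bZ$ for the integral Specht module with its usual bilinear form, and $D^\lambda$ for the simple modules of \cite{Jam78}.

\begin{thmA}
Let $G$ be a finite group and $\cU$ a modular universe with an additive dimension. Up to compatible isomorphism, the dc-irreducible $G$-modules in $\cU$ are exactly the quotients $V=M(L)/K$, where:
\begin{itemize}
\item $M$ is a simple $\bF_q[G]$-module for some $q$;
\item $L$ is a dc-irreducible $\cO_M$-module in $\cU$ of characteristic $q$;
\item $K=0$ if $q>0$, and $K$ is a $G$-submodule of finite exponent if $q=0$.
\end{itemize}
Such a $V$ has characteristic $q$, determines $M$ (its \emph{type}), and satisfies
\[\dim V=r(M)\cdot\dim L.\]
One can arrange that $\ell\mapsto\eta\otimes\ell$ embeds $L$ in $V$, and then $V$ also determines $(L,K)$ up to isomorphism.

If $G=\Sym(n)$ or $\Alt(n)$, then $r(M)$ is the degree of the absolutely simple constituents of $M$. For $\Alt(n)$, the ring $\cO_M$ is $\bF_q$, $\bF_{q^2}$, $\bZ$ or a quadratic order. For $\Sym(n)$ it is $\bZ/q\bZ$, and the modules are:
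\begin{itemize}
\item if $q>0$, the $D^\lambda\otimes L$ with $\lambda$ a $q$-regular partition;
\item if $q=0$, the $(S_\bZ^\lambda\otimes L)/K$ with $K$ a $G$-submodule of the radical
\[\{x\in S_\bZ^\lambda\otimes L:\langle s,x\rangle=0\text{ in $L$ for all }s\in S^\lambda_\bZ\}.\]
\end{itemize}
\end{thmA}

\begin{remarks}\leavevmode
\begin{itemize}
\item For $\lambda=(n-1,1)$ the radical consists of the tuples $(\ell,\dots,\ell)$ with $n\ell=0$. This recovers the kernels found in \cite{CDW23}.
\item Every type occurs with $\dim L=1$: view $M$ as a vector space over $\End_G(M)$.
\item For other groups in characteristic $0$, Schur indices can push $r(M)$ below the classical degree. The quaternion group $Q_8$ acts faithfully on the supersingular elliptic curve over $\Fbar_2$, a divisible group of Morley rank~$1$.
\end{itemize}
\end{remarks}

We turn to reducible modules. As in \cite{CDW23}, $\perm(n,L)=L^n$ is the permutation module, $\ustd(n,L)$ is its submodule of tuples with sum $0$, and $\rstd(n,L)$ is the quotient of $\ustd(n,L)$ by its constant tuples. We write $\Omega_m(L)=\{\ell\in L:m\ell=0\}$.

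\begin{notation}[modules of standard type]
A \emph{datum} consists of modules $L,F$ and compatible maps $b\colon L\to F$ and $a\colon F\to L$ with $ab=n$. Let
\[\ustd(n,L,F):=\frac{\{(\ell_1,\dots,\ell_n,f)\in L^n\times F:\ \ell_1+\dots+\ell_n=af\}}{\{(\ell,\dots,\ell,b\ell):\ \ell\in L\}},\]
with $\Sym(n)$ permuting the $\ell_i$. Its dimension is $(n-2)\dim L+\dim F$.

Given a compatible automorphism $\varepsilon$ of the datum with $\varepsilon^2=1$, one may \emph{twist} the action by composing every odd permutation with $\varepsilon$. The resulting $\Sym(n)$-modules, and their restrictions to $\Alt(n)$, are said to be \emph{of standard type}.
\end{notation}

\begin{examples}\leavevmode
\begin{itemize}
\item Let $K\le\Omega_n(L)$, let $b$ be the projection onto $F=L/K$, and let $a$ be induced by multiplication by $n$. One gets $\ustd(n,L)$ modulo the constant tuples from $K$. The extreme cases are $\ustd(n,L)$ and $\rstd(n,L)$.
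\item Taking $F=L^2$, $a(\ell,\ell')=\ell$ and $b\ell=(n\ell,\ell)$ gives $\perm(n,L)$. Taking $L=0$ gives the trivial modules.
\item Twisting by $\varepsilon=-1$ is tensoring with the signature.
\end{itemize}
\end{examples}

Let $G=\Sym(n)$ or $\Alt(n)$. Call a simple $\Fbar_q[G]$-module \emph{non-standard} if, even after tensoring with the signature, it is neither trivial nor $\rstd(n,\Fbar_q)$. Let $\mu(G,q)$ be the least degree of such a module, and let $\mu(G)=\min_q\mu(G,q)$. These classical numbers are known (\S~\ref{s:classical}).

\begin{thmB}
Let $G=\Sym(n)$ or $\Alt(n)$ with $n\ge7$, and let $V$ be any $G$-module with an additive dimension. Suppose that $\dim V<\mu(G)$, or that $V$ has characteristic $q$ and $\dim V<\mu(G,q)$.

Then $V/Z$ is of standard type for some $0$-dimensional $G$-submodule $Z$. If $V$ is dim-connected, then $V$ itself is of standard type, for a datum and a twist (when $G=\Sym(n)$) which are unique up to isomorphism.

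The bounds are optimal for all $n$ and $q$. For $n\ge17$ the first one reads
\[\dim V\le n(n-5)/2,\]
and the second is given by Table~\ref{tab:mu}.
\end{thmB}

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c}
Condition & $\mu(G,q)$\\\hline
$q>2$ divides $n-2$; or $q=2$ and $n\equiv2\bmod4$ & $(n^2-5n+2)/2$\\
$q=2$ and $n\equiv0\bmod4$ & $(n^2-5n+4)/2$\\
$q>2$ divides $n$ & $(n^2-5n+6)/2$\\
$q>2$ divides $n-1$; or $q=2$ and $n\equiv1\bmod4$ & $(n^2-3n-2)/2$\\
otherwise, including $q=0$ & $(n^2-3n)/2$
\end{tabular}
\medskip
\caption{The threshold for $n\ge17$.}\label{tab:mu}
\end{table}

The first corollary solves the problem on second smallest modules, with the exact range of $n$. That problem allowed for values of $d$ strictly between $(n-2)\dim L$ and $(n-1)\dim L$ in characteristic $0$. They do not occur.

\begin{corollary}\label{c:second}
Let $G=\Sym(n)$ or $\Alt(n)$ with $n\ge7$, and let $V\in\Mod(G,d,q)$ be faithful and dc-irreducible with $d\le n(n-5)/2$. Up to tensoring with the signature, one of the following holds for some dim-connected $L\le V$.
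\begin{enumerate}[label=(\roman*)]
\item $q>0$ and $V\simeq\rstd(n,L)$. Here $d=(n-2)\dim L$ if $q\mid n$, and $d=(n-1)\dim L$ otherwise.
\item $q=0$ and $V$ is the quotient of $\ustd(n,L)$ by the constant tuples from some $K\le\Omega_n(L)$. Here $d=(n-1)\dim L$.
\item $q=2$ and $V\simeq M(L)$ for a basic spin module $M$. Here $G=\Sym(n)$ with $8\le n\le12$, or $G=\Alt(n)$ with $7\le n\le16$ and $n\ne14$.
\end{enumerate}
Case (iii) occurs for each group listed.
\end{corollary}

The second corollary covers all four remaining tasks of \cite[\S~1.3]{CDWY26}.

\begin{corollary}\label{c:minimal}
Let $G=\Sym(n)$ or $\Alt(n)$ with $n\ge5$, and fix $q$. The faithful modules in $\Mod(G,d,q)$ with $d$ least possible are those of Theorem~A with $\dim L=1$ and with $M$ as follows, up to tensoring with the signature. If $(G,q)$ appears in Table~\ref{tab:min}, then $M$ is one of the modules listed there. Otherwise $M=\rstd(n,\bF_q)$.
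\end{corollary}

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|l}
$G$ & $q$ & $d$ & $M$\\\hline
$\Alt(5)$ & $2$ & $2$ & natural module of $\SL_2(\bF_4)$\\
$\Alt(5)$ & $\ne2,5$ & $3$ & icosahedral modules over $\bF_q(\sqrt5)$\\
$\Sym(5)$ & $2$ & $4$ & standard; $D^{(3,2)}$\\
$\Alt(6)$ & $3$ & $3$ & adjoint module of $\PSL_2(\bF_9)$\\
$\Alt(6),\Sym(6)$ & $2$ & $4$ & standard; standard${}^\chi$\\
$\Alt(6),\Sym(6)$ & $\ne2,3$ & $5$ & standard; standard${}^\chi$\\
$\Alt(7),\Alt(8)$ & $2$ & $4$ & natural module of $\SL_4(\bF_2)$; its dual\\
$\Alt(9)$ & $2$ & $8$ & standard; the two basic spin modules
\end{tabular}
\medskip
\caption{Exceptional minimal types. Here `standard' means $\rstd(n,\bF_q)$, and $\chi$ is an outer automorphism of $\Sym(6)$.}\label{tab:min}
\end{table}

\subsection{Lingering questions}

For $n\le4$, Theorem~A still lists the dc-irreducible modules, but a faithful module of least dimension can be reducible, and we do not classify those. Nor do we address the problem of \cite{CDW23} on actions on nonsoluble groups.

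Theorem~B rests on computing one quotient of $\bZ[\Alt(n)]$. Reducible modules in the next range of dimensions lead to the next such quotient.

\begin{problem*}
For large $n$, describe the $\Alt(n)$-modules killed by all products $(1-\gamma_1)(1-\gamma_2)(1-\gamma_3)$, where the $\gamma_i$ are pairwise disjoint $3$-cycles.
\end{problem*}

\section{The context}\label{S:context}

We recall the setting (\S~\ref{s:modules}) and check that it contains the modules $M(L)$ (\S~\ref{s:tensor}). We then collect what is needed from ring theory (\S~\ref{s:primes}) and from linear representation theory (\S~\ref{s:classical}).

\subsection{Modules with an additive dimension}\label{s:modules}

The material here is from \cite[\S~2]{CDW23}. A \emph{modular universe} $\cU$ is a subcategory of abelian groups closed under finite products, quotients, kernels and images. It contains the natural maps attached to these constructions, addition, multiplication by integers, and the inverses of its bijective arrows. Its objects are called \emph{modules} and its arrows \emph{compatible}. Submodules and isomorphisms are always taken in $\cU$, and groups and rings act by compatible maps.

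An \emph{additive dimension} is an $\bN$-valued function on modules such that $\dim V=\dim\ker f+\dim\im f$ for every compatible $f$ defined on $V$. A module is \emph{dim-connected} if its proper submodules have smaller dimension. A non-zero, dim-connected module for a group or ring is \emph{dc-irreducible} if its only invariant dim-connected submodules are $0$ and itself. A module has \emph{characteristic} $q>0$ if it is killed by $q$, and characteristic $0$ if it is divisible. The dim-connected $G$-modules of dimension $d$ and characteristic $q$ form the class $\Mod(G,d,q)$.

We use the following freely.
\begin{itemize}
\item Sums, composites and matrices of compatible maps are compatible. Finite sums, finite intersections and preimages of submodules are submodules.
\item Dim-connectedness passes to images, finite products and finite sums. A dim-connected module of dimension $0$ is trivial.
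\item One has $\dim(V/mV)=\dim\Omega_m(V)$. So in a divisible module, submodules of finite exponent are $0$-dimensional and dim-connected submodules are divisible.
\end{itemize}
If $G$ is finite, any additive subgroup $X\le\bZ[G]$ has finitely many generators $x_i$. So for a $G$-module $V$, the subgroup $XV=\sum x_iV$ is a submodule, and it is dim-connected if $V$ is.

\subsection{Tensor products}\label{s:tensor}

Both $\cO=\cO_M$ and $\Lambda_M$ are finitely generated abelian groups, so there is a presentation $\cO^s\to\cO^t\to\Lambda_M\to0$ of right $\cO$-modules. If $L$ is an $\cO$-module in $\cU$, then $M(L)$ is the cokernel of a compatible map $L^s\to L^t$. It therefore lies in $\cU$ and inherits dim-connectedness and characteristic from $L$.

Any $\cO$-endomorphism of $\Lambda_M$ lifts to a matrix over $\cO$, so $G$ acts compatibly. A homomorphism $\varphi$ from $M(L)$ to a module is compatible exactly when all the maps $\ell\mapsto\varphi(x\otimes\ell)$ are. In particular the choice of presentation does not matter.

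\subsection{Prime ideals}\label{s:primes}

Ideals are two-sided. A proper ideal $P$ is \emph{prime} if, for ideals $I_1$ and $I_2$, the inclusion $I_1I_2\subseteq P$ forces $I_1\subseteq P$ or $I_2\subseteq P$. The following is standard.

\begin{primelemma}
Let $G$ be finite and $P$ a prime ideal of $\bZ[G]$, with $P\cap\bZ=q\bZ$. Then $P$ is the annihilator $P_M$ of a unique simple $\bF_q[G]$-module $M$. Distinct prime ideals with the same $q$ are incomparable.
\end{primelemma}
\begin{proof}
Clearly $q$ is a prime or $0$. Let $R=\bZ[G]/P$. If $q=0$, then $R$ is torsion-free, since the ideals $mR$ and $\Omega_m(R)$ have product $0$. In all cases $R$ embeds in $R\otimes\bF_q$, which is a prime quotient of $\bF_q[G]$. A finite-dimensional prime algebra is simple. Hence $P$ is the preimage of a maximal ideal of $\bF_q[G]$, namely the span of the image of $P$. Both assertions follow.
\end{proof}

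\subsection{Classical degrees}\label{s:classical}

Let $G=\Sym(n)$ or $\Alt(n)$. The simple $\bF_q[\Sym(n)]$-modules are absolutely simple \cite[4.12, 11.5]{Jam78}. By Clifford's theorem, a simple $\bF_q[\Alt(n)]$-module $M$ is a summand of the restriction of one of them, say $X$. Now
\[\End_{\Alt(n)}(X)\simeq\Hom_{\Sym(n)}\bigl(X\otimes\bF_q[\Sym(n)/\Alt(n)],X\bigr)\]
has dimension at most $2$, so $\End_{\Alt(n)}(M)$ is $\bF_q$ or a quadratic extension. For either group, $M\otimes\Fbar_q$ is therefore a sum of Galois-conjugate simple modules of degree $r(M)$.

The next statement is used only to obtain numerical values and lists.

\begin{fact*}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $n\ge17$, the number $\mu(G,q)$ is given by Table~\ref{tab:mu}.
\item For $n\ge7$, the non-standard simple modules of degree at most $n(n-5)/2$ are the basic spin modules in characteristic $2$ of:
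\begin{itemize}
\item $\Sym(n)$ for $n=8,\dots,12$, of degrees $8,16,16,32,32$;
\item $\Alt(n)$ for $n=7,\dots,13,15,16$, of degrees $4$, $4$, $8$, $16$, $16$, $16$, $32$, $64$, $64$.
\end{itemize}
\item For $n\ge5$, the faithful simple $\bF_q[G]$-modules $M$ with $r(M)$ least are those named in Corollary~\ref{c:minimal}.
\end{enumerate}
\end{fact*}

This goes back to James \cite{Jam83}; see also \cite{Mul16}. The stated form is obtained as follows, characteristic $0$ behaving like characteristic $q>n$.

For $n\le22$ all relevant degrees are below $250$. Those of $\Alt(n)$ are tabulated in \cite{HM01} and, for the smallest groups, in \cite{JLPW95}. Those of $\Sym(n)$ follow by Clifford theory.

For $n\ge23$, \cite[Proposition~2.28(i)]{KMT20} says that a simple $\Sym(n)$-module has degree at least $n(n-2)(n-7)/6$, unless it is, up to signature, some $D^\lambda$ with $\lambda_1\ge n-2$. Half of this bound still exceeds $n(n-3)/2$. So for either group only $D^{(n-2,2)}$ and, if $q\ne2$, $D^{(n-2,1,1)}$ compete for $\mu(G,q)$. By \cite[Table~I]{KMT20} these remain simple on $\Alt(n)$, and their least degree is the entry of Table~\ref{tab:mu}.

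\section{The proof}\label{S:proof}

Theorem~A comes from the Degree and Covering Lemmas (\S~\ref{s:covering}). We follow Borovik \cite{Bor24} in looking at the enveloping ring, and run the usual matrix-unit argument with denominators.

Theorem~B concerns the relations $(1-\gamma)(1-\delta)=0$ for disjoint $3$-cycles $\gamma,\delta$. They are a form of the geometric condition in the Extension Lemma of \cite{CDW23}, where it is applied to irreducible modules. We compute the ring which they present (\S~\ref{s:presentation}) and describe all its modules (\S~\ref{s:recognition}). We then show that the relations survive extensions, and hence hold in low dimension (\S~\ref{s:geometrisation}).

\subsection{Degrees and coverings}\label{s:covering}

Fix a finite group $G$ and a simple $\bF_q[G]$-module $M$, and drop the subscript $M$. Choose matrix units $\eta_{ij}\in E$ for $1\le i,j\le r$, with $\eta_{11}=\eta$. Choose an integer $N\ge1$ such that all $\pi_{ij}:=N\eta_{ij}$ lie in $R$, taking $N=1$ if $q>0$. With $\pi:=\pi_{11}$,
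\begin{equation}\label{e:units}
\pi^2=N\pi,\qquad \pi_{1j}\pi_{k1}=\delta_{jk}N\pi,\qquad \sum_j\pi_{j1}\pi\pi_{1j}=N^3,\qquad \pi R\pi\subseteq\cO.
\end{equation}
In any $M(L)$ one has, for $z\in R$ and $\ell\in L$,
\begin{equation}\label{e:corner}
N\pi\cdot(z\eta\otimes\ell)=\eta\otimes(\pi z\pi)\ell.
\end{equation}

If $V$ is an $R$-module, then $\pi V$ is an $\cO$-module: for $m\in\bZ$ and $c\in R\cap\eta E\eta$, let $m\eta+c$ act as $m+c$. This preserves $\pi V$ because $c\pi=\pi c$. It is well defined because $m\eta+c=0$ implies $(m+c)\pi=0$.

\begin{dlemma}
Let $V$ be an $R$-module with an additive dimension, such that $\dim\Omega_N(V)=0$. Then $\dim V=r\cdot\dim\pi V$.
\end{dlemma}
\begin{proof}
Consider the compatible maps
\[V\to(\pi V)^r,\quad v\mapsto(\pi\pi_{1j}v)_j,\qquad\text{and}\qquad(\pi V)^r\to V,\quad(\ell_j)_j\mapsto\sum_j\pi_{j1}\ell_j.\]
By \eqref{e:units} both composites are multiplication by $N^3$. Since $\Omega_{N^3}(V)$ is $0$-dimensional, so are the kernels of both maps. This gives the two inequalities.
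\end{proof}

\begin{clemma}
Let $V\ne0$ be a dim-connected $R$-module of characteristic $q$, and let $L=\pi V$.
\begin{enumerate}[label=(\roman*)]
\item The rule $z\eta\otimes\ell\mapsto z\ell$ defines a compatible surjection $\varphi\colon M(L)\to V$ of $G$-modules, and $N^4\ker\varphi=0$.
\item The $G$-module $V$ is dc-irreducible if and only if the $\cO$-module $L$ is.
\end{enumerate}
\end{clemma}
\begin{proof}
Every dim-connected submodule $W\le V$ satisfies $NW=W$. If $W$ is also $G$-invariant, then $W=N^3W=R\pi W$ by \eqref{e:units}. In particular $V=RL$, so $L\neq0$.

(i) If $z\eta=0$, then $z\pi=0$ and so $zL=0$. Also $(z\eta)c=(zc)\eta$ for $c\in R\cap\eta E\eta$. Hence $\varphi$ is well defined. It is equivariant, compatible by \S~\ref{s:tensor}, and onto since $V=RL$.

Let $x\in\ker\varphi$. By \eqref{e:corner}, $N\pi\pi_{1j}x=\eta\otimes\ell_j$ for some $\ell_j\in L$. Applying $\varphi$ gives $\ell_j=0$. Therefore $N^4x=\sum_j\pi_{j1}N\pi\pi_{1j}x=0$.

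(ii) Suppose $L$ is dc-irreducible, and let $W\le V$ be a dim-connected $G$-submodule. Then $\pi W$ is $0$ or $L$, so $W=R\pi W$ is $0$ or $V$. Conversely, suppose $V$ is dc-irreducible, and let $0\ne L_0\le L$ be a dim-connected $\cO$-submodule. Then $RL_0=V$ and $L_0=NL_0=\pi L_0$. So $L=\pi R\pi L_0\le L_0$.
\end{proof}

\subsection{Presenting the permutation ring}\label{s:presentation}

\begin{notation}
Until the end of \S~\ref{s:geometrisation}, $n\ge7$ and $A=\Alt(n)$.
\begin{itemize}
\item $A_Y$ is the subgroup of elements of $A$ with support in $Y$.
\item $\omega$ is the augmentation ideal of $\bZ[A]$. As $A$ is perfect, $\omega^2=\omega$.
\item $I$ is the ideal of $\bZ[A]$ generated by all $(1-\gamma)(1-\delta)$, where $\gamma,\delta$ are disjoint $3$-cycles.
\item $\rho\colon\bZ[A]\to\End(\bZ^n)$ is the permutation representation, $ge_i=e_{g(i)}$.
\item $z\mapsto z^*$ is the anti-automorphism of $\bZ[A]$ extending $g\mapsto g^{-1}$. It preserves $\omega$, $I$ and $\ker\rho$.
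\item $T=\ustd(n,\bZ)$. For $x,y\in T$ we view $x\otimes y$ as the endomorphism $v\mapsto\langle y,v\rangle x$ of $\bZ^n$. This identifies $T\otimes T$ with the integer matrices whose rows and columns all sum to $0$.
\item $x_0=e_1-e_2$ and $y_0=e_1-e_5$. As $\langle y_0,x_0\rangle=1$, the map $x_0\otimes y_0$ is idempotent.
\item $\Gamma=\bZ\cdot1\oplus(T\otimes T)$. This subring of $\End(\bZ^n)$ contains all permutation matrices, since $1-(ij)=(e_i-e_j)\otimes(e_i-e_j)$.
\end{itemize}
\end{notation}

For $\Sym(n)$, the annihilator of the permutation module is known to be a cell ideal \cite{BDM22}. We need generators for the annihilator in $\bZ[A]$.

\begin{plemma}
The map $\rho$ induces an isomorphism $\bZ[A]/I\simeq\Gamma$.
\end{plemma}
\begin{proof}
Clearly $I\subseteq\ker\rho\subseteq\omega$ and $\rho(\omega)\subseteq T\otimes T$. We construct an inverse to the induced map $\omega/I\to T\otimes T$.

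For any ideal $J$ and any $z\in\bZ[A]$, the sets $\{g:(1-g)z\in J\}$ and $\{g:z(1-g)\in J\}$ are subgroups of $A$. An even permutation is a product of $3$-cycles within its support. Hence
\begin{equation}\label{e:disjoint}
(1-g)(1-h)\in I\quad\text{whenever $g,h\in A$ have disjoint supports.}
\end{equation}
Let $Y=\{1,\dots,5\}$.

\begin{claim}[local relations]\label{cl:local}
If $z\in\bZ[A_Y]$ and $\rho(z)=0$, then $z\omega\subseteq I$.
\end{claim}
\begin{proofclaim}
The $3$-cycles $g=(i\,6\,7)$ with $i\ne6,7$ generate $A$, so the corresponding elements $1-g$ generate $\omega$ as a right ideal. Fix such a $g$. If $\sigma,\sigma'\in A_Y$ agree at $i$, then $\sigma^{-1}\sigma'$ is disjoint from $g$. By \eqref{e:disjoint}, the class of $\sigma(1-g)$ modulo $I$ thus depends only on $\sigma(i)$.

Write $z=\sum c_\sigma\sigma$. The equation $ze_i=0$ says that $\sum_{\sigma(i)=j}c_\sigma=0$ for every $j$. So $z(1-g)\in I$.
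\end{proofclaim}

Let $w=(1-(123))(1-(145))$ and $u=w^2$. For $v\in\bZ^n$, the vector $(1-(145))v$ is supported on $\{1,4,5\}$ and has first coordinate $v_1-v_5$. Hence $\rho(w)=x_0\otimes y_0$, and so $\rho(u)=x_0\otimes y_0$ as well.

\begin{claim}\label{cl:rankone}
Let $z\in\bZ[A]$. If $zx_0=0$, then $zu\in I$. If $z^*y_0=0$, then $uz\in I$.
\end{claim}
\begin{proofclaim}
First suppose $zx_0=0$ with $z\in\bZ[A_Y]$. Then $\rho(zw)=0$, so $zu=(zw)w\in I$ by Claim~\ref{cl:local}. Thus, under left multiplication, the class $\bar u\in\bZ[A]/I$ is fixed by $(345)$, negated by $(12)(34)$, and killed by $1+(123)+(132)$. By \eqref{e:disjoint} it is also fixed by $A_{\{4,\dots,n\}}$, which together with $(345)$ generates $A_{\{3,\dots,n\}}$.

We may therefore define $u_{ij}:=g\bar u$ for any $g\in A$ with $g(1)=i$ and $g(2)=j$. By $3$-transitivity, $u_{ji}=-u_{ij}$ and $u_{ij}+u_{jk}+u_{ki}=0$ for all distinct $i,j,k$. So the additive map $T\to\bZ[A]/I$ with $e_i-e_n\mapsto u_{in}$ takes every $e_i-e_j$ to $u_{ij}$. It is then $A$-equivariant and takes $x_0$ to $\bar u$. This proves the first assertion.

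For the second, let $\alpha=(25)(34)$. Then $\alpha x_0=y_0$ and
\[w^*=(1-(154))(1-(132))=\alpha w\alpha.\]
If $z^*y_0=0$, the first assertion gives $z^*\alpha u\in I$. So $(uz)^*=z^*\alpha u\alpha\in I$.
\end{proofclaim}

Each of $x_0$ and $y_0$ generates the $A$-module $T$. By Claim~\ref{cl:rankone} there is a well-defined additive map
\[\Phi\colon T\otimes T\to\omega/I,\qquad z_1x_0\otimes z_2^*y_0\mapsto z_1uz_2+I.\]
By construction $\rho\Phi$ is the identity.

\begin{claim}
The map $\Phi$ is onto.
\end{claim}
\begin{proofclaim}
Its image is $J/I$, where $J$ is the ideal generated by $I$ and $u$. One has
\[\rho(1-(123))=(e_1-e_2)\otimes(e_1-e_3)+(e_2-e_3)\otimes(e_2-e_3).\]
As $A_Y$ is $2$-transitive on $Y$, there are $g_1,h_1,g_2,h_2\in A_Y$ such that $\rho$ kills $1-(123)-g_1uh_1-g_2uh_2$. Claim~\ref{cl:local} now gives $(1-(123))\omega\subseteq J$. Since $1-(123)$ generates $\omega$ as an ideal, $\omega=\omega^2\subseteq J$.
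\end{proofclaim}

So $\rho$ induces a bijection $\omega/I\to T\otimes T$, and the lemma follows.
\end{proof}

\subsection{Recognising modules of standard type}\label{s:recognition}

The next lemma uses no dimension. It therefore applies to actions on arbitrary abelian groups.

\begin{rlemma}
Let $G=\Sym(n)$ or $\Alt(n)$. A $G$-module $V$ in a modular universe is of standard type if and only if $IV=0$. In that case one may take $L=uV$, and the datum (with its twist, if $G=\Sym(n)$) is unique up to isomorphism.
\end{rlemma}
\begin{proof}
\setcounter{claim}{0}
As an $A$-module, $\ustd(n,L,F)$ is a subquotient of $\perm(n,L)\times F$, so it is killed by $I$.

Conversely, suppose $IV=0$. By the Presentation Lemma, $\Gamma$ acts compatibly on $V$. In particular the permutation matrices give an action $\sigma\mapsto\hat\sigma$ of $\Sym(n)$ extending that of $A$.

Let $L=uV=(x_0\otimes y_0)V$. For $j<n$, let $s_j=e_j-e_n$ and define compatible maps
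\[\iota_j=s_j\otimes y_0\colon L\to V,\qquad p_j=x_0\otimes s_j\colon V\to L.\]
Multiplying in $\Gamma$ gives
\begin{equation}\label{e:gram}
p_j\iota_k=1+\delta_{jk}\ \text{ on }L,\qquad \iota_jp_j=1-\widehat{(jn)}\ \text{ on }V.
\end{equation}
Let $F=\{v\in V:p_1v=\dots=p_{n-1}v\}$, let $a$ be the restriction of $p_1$ to $F$, and let $b=\sum_j\iota_j$. By \eqref{e:gram}, $p_jb=n$ for every $j$. So $b$ maps $L$ into $F$ and $ab=n$.

\begin{claim}\label{cl:iso}
With the action $\sigma\mapsto\hat\sigma$, one has $V\simeq\ustd(n,L,F)$.
\end{claim}
\begin{proofclaim}
On the module of tuples $\xi=(\ell_1,\dots,\ell_n,f)$ with $\sum\ell_j=af$, define the compatible map
\[\theta(\xi)=\sum_{j<n}\iota_j\ell_j-f.\]
By \eqref{e:gram},
\[p_j\theta(\xi)=\ell_j+\sum_{k<n}\ell_k-af=\ell_j-\ell_n.\]
Now $(1-(jn))\xi=(s_j\otimes(\ell_j-\ell_n),0)$. Its image under $\theta$ is
\[\iota_j(\ell_j-\ell_n)=\iota_jp_j\theta(\xi)=(1-\widehat{(jn)})\theta(\xi).\]
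The transpositions $(jn)$ generate $\Sym(n)$, so $\theta$ is equivariant.

If $\theta(\xi)=0$, then all $\ell_j$ equal $\ell_n$, and then $f=b\ell_n$. Conversely, $\theta$ kills every $(\ell,\dots,\ell,b\ell)$.

Finally let $v\in V$. Put $\ell_j=p_jv$ for $j<n$, $\ell_n=0$, and $f=\sum_{j<n}\iota_j\ell_j-v$. By \eqref{e:gram}, $p_jf=\sum_k\ell_k$ for every $j$. Hence $f\in F$, $af=\sum_k\ell_k$, and $v=\theta(\ell_1,\dots,\ell_n,f)$.
\end{proofclaim}

\begin{claim}
If $G=\Sym(n)$, the given action is a twist of $\sigma\mapsto\hat\sigma$.
\end{claim}
\begin{proofclaim}
Fix a transposition $\tau$ and let $\varepsilon$ be the automorphism $\tau\hat\tau$ of $V$. Conjugation by $\tau$ and by $\hat\tau$ agree on the image of $A$. So $\varepsilon$ commutes with $A$, hence with $\Gamma$, and in particular with $\hat\tau$. It follows that $\varepsilon^2=1$ and that each odd $\sigma$ acts as $\varepsilon\hat\sigma$. Since $\varepsilon$ commutes with $\Gamma$, it restricts to an automorphism of the datum and commutes with $\theta$.
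\end{proofclaim}

For uniqueness, apply the construction to a module $\ustd(n,L',F')$ with maps $a',b'$. The element $x\otimes y$ sends the class $[v,f]$, where $v\in(L')^n$, to $[x\otimes\langle y,v\rangle,0]$. Hence $\ell\mapsto[x_0\otimes\ell,0]$ and $f\mapsto-[e_n\otimes a'f,f]$ are isomorphisms $L'\to L$ and $F'\to F$. They carry $a'$ to $a$ and respect the twist. They carry $b'$ to $b$ because $[\sum_js_j\otimes\ell,0]=-[e_n\otimes n\ell,b'\ell]$.
\end{proof}

\subsection{The Geometrisation Lemma}\label{s:geometrisation}

We first show that an extension of two modules killed by $I$ is again killed by $I$. (Idempotent ideals of integral group rings also arise in the study of projective modules; see \cite{Lin82}.)

\begin{ilemma}
One has $I^2=I$.
\end{ilemma}
\begin{proof}
A $3$-cycle $\gamma$ satisfies $(1-\gamma)^3=-3\gamma(1-\gamma)$. So each generator $x=(1-\gamma)(1-\delta)$ of $I$ satisfies $x^3=9\gamma\delta x$, and $9I\subseteq I^2$.

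Suppose $n\ge9$. Let $J\subseteq I$ be the ideal generated by all $x'=(1-\alpha)(1-\beta)$ with $\alpha,\beta$ disjoint bi-transpositions. If $|Y|\ge5$, then $A_Y$ is generated by bi-transpositions. Taking for $Y$ the fixed points of $\alpha$, we get $(1-\alpha)(1-\delta)\in J$ for every $3$-cycle $\delta$ disjoint from $\alpha$. Taking for $Y$ the fixed points of $\delta$, we then get $(1-\gamma)(1-\delta)\in J$. So $J=I$. Since $x'^2=4x'$, this gives $4I\subseteq I^2$, and hence $I=I^2$.

Now let $n=7$ or $8$. As $3\nmid n$, the module $X=\perm(n,\bF_3)$ is the direct sum of the simple $A$-modules $\bF_3$ and $T/3T$. These are the only composition factors of $\Gamma/3\Gamma$, hence the only simple $\Gamma/3\Gamma$-modules. There are no non-split extensions between them, because Shapiro's lemma gives
\begin{align*}
\Ext^1_{\bF_3[A]}(X,X)&=H^1(A,X\otimes X)\\
&=\Hom(\Alt(n-1),\bF_3)\oplus\Hom(\Alt(n-2),\bF_3)=0.
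\end{align*}
Let $\bar I$ be the image of $I$ in $\bF_3[A]$. The left module $\bF_3[A]/\bar I^2$ is an extension of two $\Gamma/3\Gamma$-modules. It is therefore semisimple, with summands killed by $\bar I$. So $\bar I=\bar I^2$.

Since $\Gamma$ is torsion-free, $I\cap3\bZ[A]=3I$. Hence $I=I^2+3I$, and iterating, $I=I^2+9I=I^2$.
\end{proof}

\begin{glemma}
Under the hypotheses of Theorem~B, $\dim IV=0$.
\end{glemma}
\begin{proof}
\setcounter{claim}{0}
We may assume $\dim V>0$. Take a longest chain of $G$-submodules $0=V_0<\dots<V_s=V$ with strictly increasing dimensions.

\begin{claim}
Each factor $W=V_i/V_{i-1}$ satisfies $\dim IW=0$.
\end{claim}
\begin{proofclaim}
Every $G$-submodule of $W$ has dimension $0$ or $\dim W$. The set $P=\{z\in\bZ[G]:\dim zW=0\}$ is a proper ideal. An additive subgroup $X\le\bZ[G]$ lies in $P$ exactly when $\dim XW=0$.

We show that $P$ is prime. Let $I_1,I_2$ be ideals not contained in $P$, and take $z\in I_1\setminus P$. Then $W/I_2W$ is $0$-dimensional, hence so is its image $zW/zI_2W$. Thus $\dim I_1I_2W\ge\dim zW>0$. By the Primality Lemma, $P=P_M$ for some simple module $M$.

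If $V$ has characteristic $q$, then so does $M$. This is clear for $q>0$. If $q=0$ and $m\ge1$, then
\[\dim(W/mW)\le\dim(V_i/mV_i)=\dim\Omega_m(V_i)=0,\]
so $m\notin P$.

The $R_M$-module $W'=W/PW$ has the same dimension as $W$. The integer $N$ of \S~\ref{s:covering} is not in $P$, so $NW$ and $NW'$ have full dimension, and $\dim\Omega_N(W')=0$. By the Degree Lemma, $r(M)\le\dim W\le\dim V$. By the bound on $\dim V$ and \S~\ref{s:classical}, no constituent of $M$ over the algebraic closure is non-standard. So $I$ kills $M$, that is, $I\subseteq P$.
\end{proofclaim}

We prove $\dim IV_i=0$ by induction on $i$. Let $U=IV_i+V_{i-1}$, so that $\dim(U/V_{i-1})=0$ by the Claim. If $z_1,\dots,z_t$ generate $I$ additively, then $(v_k)_k\mapsto\sum z_kv_k$ induces a compatible surjection $(U/V_{i-1})^t\to IU/IV_{i-1}$. Hence $\dim IU=\dim IV_{i-1}=0$. By the Idempotence Lemma, $IV_i=I^2V_i\le IU$.
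\end{proof}

\subsection{Assembling the theorems}

\begin{proof}[Proof of Theorem~A]
Let $V$ be dc-irreducible. For every ideal $J$ of $\bZ[G]$, the $G$-submodule $JV$ is dim-connected, hence equal to $0$ or $V$. So the annihilator of $V$ is prime, say equal to $P_M$ with $M$ of characteristic $q$. Taking $J=m\bZ[G]$ shows that $V$ has characteristic $q$ too. The Covering Lemma gives $V\simeq M(L)/K$ as required, with $L=\pi V$ embedded in $V$.

Conversely, let $V=M(L)/K$ be as in the statement. It is a dim-connected $R_M$-module of characteristic $q$. Let $\iota\colon L\to V$ be induced by $\ell\mapsto\eta\otimes\ell$. We have $NV=V$, $NL=L$ and $\pi\iota(\ell)=\iota(N\ell)$. Together with \eqref{e:corner}, this shows that $\iota$ is an $\cO_M$-morphism onto $\pi V$.

The rule $x\otimes\ell\mapsto(N\pi x)\ell$ defines a homomorphism $M(L)\to L$, since $N\pi\Lambda_M\subseteq\cO_M$. It takes $\eta\otimes\ell$ to $N^2\ell$. So $\ker\iota$ is trivial if $q>0$, and has some finite exponent $m$ if $q=0$. In the latter case, multiplication by $m$ induces a surjective $\cO_M$-morphism $L/\ker\iota\to L$ with $0$-dimensional kernel. It preserves dimension and dim-connectedness of submodules. In both cases, then, $\pi V$ is dc-irreducible of dimension $\dim L$. By the Covering and Degree Lemmas, $V$ is dc-irreducible of dimension $r(M)\dim L$.

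The annihilator of $V$ is now a prime ideal containing $P_M$ and meeting $\bZ$ in $q\bZ$. It equals $P_M$ by the Primality Lemma, so $V$ determines $M$. If $\iota$ is injective, it identifies $L$ with $\pi V$ and $K$ with the kernel of the map $\varphi$ of the Covering Lemma. So $V$ determines $(L,K)$.

For $\Sym(n)$ and $\Alt(n)$, the assertions on $r(M)$ and $\cO_M$ follow from \S~\ref{s:classical}. Only the description for $\Sym(n)$ with $q=0$ remains. Here $M=S^\lambda_\bZ\otimes\bQ$. Fix a $\lambda$-tableau $t$, with column group $C_t$, signed column sum $\kappa_t$ and polytabloid $e_t$. Then $\kappa_tx=\langle e_t,x\rangle e_t$ for $x\in M$ \cite[\S~4]{Jam78}, and $\kappa_te_t=|C_t|e_t$. So we may take for $\eta$ the image of $\kappa_t/|C_t|$, and $z\eta\mapsto ze_t$ identifies $\Lambda_M$ with $S^\lambda_\bZ$.

Assume that $L$ embeds in $V$, and argue as in James's Submodule Theorem. For $x\in K$ and $g\in G$, the element $\kappa_tg^{-1}x=e_t\otimes\langle ge_t,x\rangle$ lies in $K$, so $\langle ge_t,x\rangle=0$. The $ge_t$ span $S^\lambda_\bZ$, so $K$ lies in the radical. Conversely, the radical is killed by the Gram determinant, so all its submodules have finite exponent.
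\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $Z=IV$. It is a $G$-submodule, since $\Sym(n)$ normalises $I$. It has dimension $0$ by the Geometrisation Lemma. If $V$ is dim-connected, then so is $Z$, whence $Z=0$. Now apply the Recognition Lemma to $V/Z$.

For optimality, work in the universe of finite-dimensional $\Fbar_q$-vector spaces. There, a module of standard type is a subquotient of a twist of $\perm(n,L)\times F$, so it has no non-standard composition factor. A non-standard simple module of degree $\mu(G,q)$ therefore violates the conclusion.

Finally let $n\ge17$. Part~(a) of the Fact gives $\mu(G,q)$. Since $n-2$ is divisible by $4$ or by an odd prime, the first row of Table~\ref{tab:mu} occurs for some $q$. So $\mu(G)=n(n-5)/2+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:second}]
Let $M$ be the type of $V$, so that $r(M)\le d$. If the constituents of $M$ are non-standard, part~(b) of the Fact gives case~(iii). The basic spin modules themselves show that this case occurs.

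Otherwise $I$ kills $M$, hence also $V$. So $V$ is a twist of $\ustd(n,L,F)$, with $L=uV$ dim-connected, and $L\ne0$ by faithfulness. If $G=\Sym(n)$, then $(1-\varepsilon)V$ is $0$ or $V$, so $\varepsilon=\pm1$. After tensoring with the signature we may assume $\varepsilon=1$.

The map $\ustd(n,L)\to V$ given by $v\mapsto[v,0]$ has non-zero, dim-connected, invariant image, so it is onto. Its kernel consists of the constant tuples from $K=\ker b\le\Omega_n(L)$. If $q=0$, then $\dim K=0$, which gives~(ii). If $q>0$ and $q\nmid n$, then $K=0$. If $q>0$ and $q\mid n$, then all constant tuples lie in $\ustd(n,L)$. Their image in $V$ is dim-connected and centralised by $G$, hence trivial, so $K=L$. This gives~(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:minimal}]
Let $V\in\Mod(G,d,q)$ be faithful with $d$ least. Suppose that $0<W<V$ is a dim-connected $G$-submodule. Then neither $W$ nor $V/W$ is faithful, so $\Alt(n)$ centralises both. Being perfect, it centralises $V$, a contradiction.

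So $V$ is dc-irreducible, and $d=r(M)\dim L$ by Theorem~A. A dc-irreducible module has the same annihilator as its type, so one is faithful exactly when the other is. Every type occurs with $\dim L=1$. Hence $d$ is least exactly when $\dim L=1$ and $r(M)$ is least among faithful $M$. Part~(c) of the Fact lists these.
\end{proof}

\end{document}
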